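\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\sC}{\mathcal C}
\newcommand{\sX}{\mathcal X}
\newcommand{\sje}{\mathcal{JE}}
\newcommand{\pd}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Branch points and rational Torelli\\ for elliptic surfaces}
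\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shepherd-Barron proved, under numerical hypotheses, that a very
general Jacobian elliptic surface can be recovered from its polarized
rational Hodge structure. We give a short proof by a local calculation
on moduli, which needs neither the polarization nor a lower bound on
the irregularity.
\end{abstract}
AMS classification: 14C34, 14J27, 32G20.

\section{Introduction}

Let $\sje=\sje_{h,q}$ be the moduli stack of relatively minimal complex
elliptic surfaces $X\to C$ with a section, of geometric genus $h$ and
irregularity $q$. Singular fibres of every type are allowed. We assume
throughout that
\begin{equation}\label{assume}
  8h>10(q-1)\quad\text{and}\quad h\ge q+3 .
\end{equation}
Write $H(X)\subset H^2(X,\Q)$ for the Hodge structure formed by the
classes orthogonal to the section and to a fibre. We prove
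(Theorem \ref{main}) that \emph{if $X\in\sje$ is very general,
$Y\in\sje$ is arbitrary and $H(X)\cong H(Y)$, then $X\cong Y$}.
Here ``very general'' means outside a countable union of nowhere dense
Zariski closed substacks.

For $q\ge2$ and polarized Hodge structures this is the main theorem of
Shepherd-Barron's paper \cite{SB2}. With integral coefficients, generic
Torelli is due to Chakiris \cite{Ch} for $q=0$ and to Shepherd-Barron
\cite{SB1} under (\ref{assume}). The proof in \cite{SB2} starts from
the result of \cite{SB1} that the derivative of the period map
determines $X$ up to an action of $\GG_m$, an ambiguity first noticed
by Cox and Donagi \cite{CD}. It removes the ambiguity by following a
$\GG_m$-orbit out to a surface with $j=0$. This requires the algebraic
monodromy group and the Mumford--Tate group of such surfaces, and the
classification of finite complex reflection groups.

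Our proof stays near one general point of $\sje$, where the branch
points $b_1,\dots,b_N$ of the function $t=j/(j-1728)$ on $C$ are
coordinates. The derivative of the period map gives the coordinate
directions, the curve $C$ and the ramification points. Two observations
then finish the argument. First, each coordinate vector field has only
one lift to the family of curves with the appropriate behaviour at the
ramification points, and these lifts are tangent to the level sets of
$t$. This determines $t$ up to a factor that is \emph{constant on
moduli}. Second, the self-intersection of the derivative of a $2$-form
along $b_a\pd/\pd b_a$ is a residue divided by $b_a-1$, and this
denominator forces the constant to be $1$.

Several ingredients are borrowed. Proposition \ref{deriv}(1), and the
recovery of $C$ by quadrics in Lemma \ref{curve}, are due to
Shepherd-Barron \cite{SB1}, who also observes in \cite{SB3} that the
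coordinate curves are the only arcs along which the derivative of the
period map is a tensor of rank one. We prove what we need of this, so
that no result of \cite{SB1,SB2,SB3} is assumed. Moving one branch
point while holding $t$ fixed is Rauch's method for curves \cite{Ra},
and Proposition \ref{deriv}(2) is an analogue of his formula. The
passage from one isomorphism of Hodge structures to an isomorphism of
variations follows Voisin \cite[\S1.1]{V2}, whose treatment of
hypersurfaces also exploits special directions in moduli beyond first
order. Our contribution is the pair of observations above.

Put $m=h+1-q$ and $N=10m+2q-2$, so that (\ref{assume}) says that
$4m>q-1$ and $m\ge4$. By \cite{Mir}, a point of $\sje$ is given by a
Weierstrass equation, which we normalize as
$$y^2=x^3-3g_4x-2g_6,\qquad g_k\in H^0(C,kL).$$
Here $C$ has genus $q$, $L$ is a line bundle of degree $m$, the
discriminant $g_4^3-g_6^2$ is not identically zero, and no point has
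both $\ord g_4\ge4$ and $\ord g_6\ge6$. We regard $\sje$ as the stack
of such data $(C,L,g_4,g_6)$; it is Deligne--Mumford and of finite
type. In these terms
$$t=g_4^3/g_6^2 .$$
Multiplying $(g_4,g_6)$ by non-zero constants $(\alpha,\beta)$ with
$\alpha^3=\beta^2$ does not change the surface, since then
$(\alpha,\beta)=(\mu^4,\mu^6)$ for some $\mu$. We identify
$H^0(C,K_C+L)$ with $H^{2,0}(X)$ by
$\omega\mapsto\omega\wedge\frac{\sqrt3}{2\pi}\frac{dx}{y}$.

Besides textbook material we use two general theorems.
\begin{itemize}
\item[(A)] (Saint-Donat \cite{SD}.) A smooth curve of genus $q$,
  embedded by a complete linear system of degree at least $2q+2$, is an
  intersection of quadrics.
\item[(B)] (Cattani--Deligne--Kaplan \cite[Theorem 1.1]{CDK}.) Given a
  polarized variation of $\Z$-Hodge structure of weight $0$ on a smooth
  variety $M$, the space of pairs $(P,\psi)$, where $P\in M$ and $\psi$
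  is an integral class of type $(0,0)$ at $P$, is a countable disjoint
  union of algebraic varieties that are finite over $M$.
\end{itemize}

\section{Simply branched surfaces}

Call $X$ \emph{simply branched} if $g_4g_6$ has only simple zeroes and
the critical points of $t$ over $\C^*$ are simple, with distinct
critical values, none equal to $1$. Then the discriminant is reduced,
so the Weierstrass model is smooth. The function $t$ has degree $12m$,
with $4m$ triple zeroes and $6m$ double poles. By Hurwitz's formula it
has $N$ further critical points $z_1,\dots,z_N$. We put
$Z=\{z_1,\dots,z_N\}$ and $b_a=t(z_a)$.

A \emph{chart} is a complex manifold carrying a family of simply
branched surfaces for which $b_1,\dots,b_N$ are everywhere local
coordinates.

\begin{lemma}\label{count}
\begin{enumerate}
\item Every component of $\sje$ has dimension at least $N$.
\item If $S$ is an irreducible variety, $S\to\sje$ is quasi-finite and
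  $\dim S\ge N$, then a dense Zariski open subset of $S$ is a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairs $(C,L)$ form a smooth Artin stack of dimension $4q-4$.
Locally on it, $H^0(4L)\oplus H^0(6L)$ is the fibrewise kernel of a map
of vector bundles whose ranks differ by
$\chi(4L)+\chi(6L)=10m+2-2q$. These two numbers add up to $N$.

(2) If $j$ is constant then either $g_4=0$, or $g_6=0$, or $g_4,g_6$
have divisors $2D,3D$ with $\deg D=2m$. Up to finitely many choices the
surface is then determined by $C$ and, respectively, the divisor of
$g_6$, the divisor of $g_4$, or the pair $(D,j)$. So these surfaces
have at most $3q-3+6m<N$ moduli, and after shrinking $S$ none of them
occurs. Then
$$W=3g_6\,dg_4-2g_4\,dg_6=g_4g_6\,d\log t$$
is a non-zero section of $K_C+10L$, which has degree $N$. Let $B$ be
the set of those values of $t$ at the zeroes of $W$ that lie in $\C^*$.
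Note that
\begin{itemize}
\item[$(*)$] if $g_4g_6$ vanishes at a point where $t\ne0,\infty$, then
  both factors vanish, and $W$ has a multiple zero there.
\end{itemize}
So all critical points of $t$, and all zeroes of $g_4g_6$, lie over
$B\cup\{0,\infty\}$. Since $\deg t\le12m$, the set $B$ leaves only
finitely many possibilities for the covering $(C,t)$, then for the
divisors of $g_4$ and $g_6$, then for $L$, and so for the surface.

Shrink $S$ so that $B$ has constant cardinality $n\le N$ and defines a
morphism $S\to\Sym^n\C^*$. Its fibres are finite, so $n=N=\dim S$.
After shrinking again, the morphism is \'etale and $1\notin B$. Now $W$
has $N$ simple zeroes, at which $t$ takes distinct values in
$\C^*\setminus\{1\}$. By $(*)$ none of them is a zero of $g_4g_6$. As
$W$ vanishes at every multiple zero of $g_4g_6$, there are no such
zeroes. So $S$ is a chart.
\end{proof}

For the rest of this section $\sX\to\sC\to U$ is the family over a
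chart $U$ that is a polydisc. The $z_a$ are then disjoint sections of
$\sC\to U$. Put $v_a=b_a\pd/\pd b_a$.

\begin{lemma}\label{lift}
There is a unique lift of $v_a$ to a vector field $\xi_a$ on $\sC$ that
is holomorphic except for at most a simple pole along $z_a$ and is
tangent to $z_k$ for all $k\ne a$. It satisfies $\xi_a(t)=0$.
\end{lemma}

\begin{proof}
Where $t$ is a coordinate on the fibres, let $\xi_a$ be the lift that
kills $t$. Near any other point there is a fibre coordinate $w$ such
that $t$ is $w^3$, $w^{-2}$ or $b_k+w^2$. In the coordinates
$(b_1,\dots,b_N,w)$ we have $\xi_a=v_a$, except near $z_a$, where
$\xi_a=v_a-\frac{b_a}{2w}\pd_w$. This proves existence. On a fibre $C$
the difference of two such lifts is a section of
$T_C(z_a-\sum_{k\ne a}z_k)$, which has degree $4-2q-N<0$.
\end{proof}

Fix a member $X\to C$ of the family. For a tangent vector $v$ to $U$ at
the corresponding point, let
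$\theta_v:H^{2,0}(X)\to H(X)^{1,1}$ be the derivative of the period map
along $v$. Write $\theta_a=\theta_{v_a}$.

\begin{proposition}\label{deriv}
\begin{enumerate}
\item The kernel of $\theta_a$ is the hyperplane $H^0(C,K_C+L-z_a)$,
  and the images of $\theta_1,\dots,\theta_N$ are linearly independent
  lines.
\item For every $\omega\in H^0(C,K_C+L)$ the cup product satisfies
  $$\theta_a(\omega)\cdot\theta_a(\omega)
    =\frac1{b_a-1}\,\Res_{z_a}\frac{g_4\,\omega^2}{g_6\,d\log t}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We use Griffiths' description of the derivative
\cite[Chapters 9 and 10]{V1}: if $\tilde v$ is a $C^\infty$ lift of
$v_a$ to $\sX$ of type $(1,0)$, then $\theta_a(\omega)$ is, up to sign,
the Dolbeault class of the contraction of $\dbar\tilde v|_X$ with
$\omega$.

Call a local trivialization of $L$ on $\sC$ \emph{adapted} if $\xi_a$
kills the resulting functions $g_4,g_6$. Such trivializations exist,
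since locally one of $g_4,g_6$ can be made equal to $1$, and a power of
the other is then $t^{\pm1}$. The transition functions between them are
killed by $\xi_a$, because their fourth powers are. So the rule
$\xi_a(x)=\xi_a(y)=0$, in adapted trivializations, lifts $\xi_a$ to a
vector field on $\sX$. It is holomorphic away from the fibres over
$z_a$, and we now correct it near those fibres.

Let $E_k(\tau)$ be the Eisenstein series with constant term $1$. Since
$b_a\ne0,1,\infty$, near $z_a$ we can solve
$t=E_4(\tau)^3/E_6(\tau)^2$ for $\tau$ as a locally invertible function
of $t$. Trivialize $L$ there so that $g_k=E_k(\tau)$; this is adapted.
The fibres are then the tori $\C/(\Z+\Z\tau)$, with coordinate $u$,
where
$$x=\frac{3}{\pi^2}\,\wp(u;\tau),\qquad
  y=\frac{3\sqrt3}{2\pi^3}\,\wp'(u;\tau),\qquad
  du=\frac{\sqrt3}{2\pi}\frac{dx}{y}.$$
Let $c$ be the value of $d\tau/d\log t$ at $t=b_a$. Ramanujan's
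identities $3E_4'=2\pi i(E_2E_4-E_6)$ and $2E_6'=2\pi i(E_2E_6-E_4^2)$
give $d\log t/d\tau=2\pi i(t-1)E_6/E_4$, so that
\begin{equation}\label{ram}
  2\pi i\,c=\frac1{b_a-1}\,\frac{g_4(z_a)}{g_6(z_a)} .
\end{equation}

Choose a fibre coordinate $w$ on $\sC$ with $\tau=\tau(b_a)+w^2$. Since
$\xi_a$ kills $\tau$ and $u$, we have $\xi_a=v_a-\frac c{2w}\pd_w$ in
the coordinates $(b_1,\dots,b_N,w,u)$. Write $u=r+s\tau$ with $r,s$
real. The $C^\infty$ vector field $\nu=\pd_w+2ws\,\pd_u$ is invariant
under $u\mapsto u+1$ and $u\mapsto u+\tau$, so it descends to the tori.
Let $\rho(w)$ be a cut-off function with small support, equal to $1$
near $w=0$. Then
$$\tilde v=\xi_a+\frac{c\rho}{2w}\,\nu$$
equals $v_a+cs\,\pd_u$ near $w=0$, and so is a $C^\infty$ lift of $v_a$
along the whole of $X$.

On $X$ write $\omega=\phi(w)\,dw\wedge du$ near $w=0$. Its contraction
with $\nu$ is $\phi\gamma$, where $\gamma=du-2ws\,dw$. So
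$\pm\theta_a(\omega)$ is represented by
$\frac c2\,\dbar(\rho\phi\gamma/w)$, computed where $w\ne0$ and
extended by continuity. As $\rho\,(\phi-\phi(0))\gamma/w$ is a
$C^\infty$ form on $X$, we get
\begin{equation}\label{eta}
  \theta_a(\omega)=\pm\frac c2\,\phi(0)\,[\eta_a],\qquad
  \eta_a=\dbar\Big(\frac{\rho\gamma}{w}\Big)
   =\dbar\rho\wedge\frac{\gamma}{w}-2\rho\,\dbar s\wedge dw .
\end{equation}
On each torus $\gamma\wedge\dbar s$ restricts to $dr\wedge ds$, whose
integral is $1$. Therefore, by Stokes' theorem,
$$\int_X\eta_a\wedge\eta_a
  =-2\int_X\dbar(\rho^2)\wedge\frac{dw}{w}\wedge\gamma\wedge\dbar s
  =-2\int_C\dbar(\rho^2)\wedge\frac{dw}{w}=4\pi i .$$
The forms $\eta_1,\dots,\eta_N$ have disjoint supports, so their
classes are orthogonal. Having non-zero squares, they are linearly
independent, and (1) follows from (\ref{eta}). Finally,
$d\log t=(2w/c+O(w^2))\,dw$, so in our trivialization
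$$\theta_a(\omega)\cdot\theta_a(\omega)=\pi i\,c^2\phi(0)^2
  =2\pi i\,c\,\Res_{w=0}\frac{(\phi\,dw)^2}{d\log t}.$$
Together with (\ref{ram}) this gives (2).
\end{proof}

\begin{corollary}\label{axes}
The period map of a chart is an immersion, and $\theta_v$ has rank one
if and only if $v$ is a non-zero multiple of some $v_a$.
\end{corollary}

\begin{proof}
If $v=\sum c_av_a$ then $\ker\theta_v$ consists of the sections of
$K_C+L$ that vanish at each $z_a$ with $c_a\ne0$. Since $m\ge4$, this
line bundle is very ample. So one point imposes one condition and two
points impose two.
\end{proof}

\section{Isomorphic variations and the Torelli theorem}

Suppose that $\sX\to\sC\to U$ and $\sX'\to\sC'\to U$ are two families,
each of which makes the polydisc $U$ into a chart, and that $\psi$ is
an isomorphism between their variations of $\Q$-Hodge structure. A
prime marks the objects attached to the second family.

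\begin{lemma}\label{curve}
After renumbering, each $v'_a$ is a multiple of $v_a$ by a unit on $U$,
and $\sC'$ can be identified with $\sC$ over $U$ so that $z'_a=z_a$ for
all $a$. On each fibre $C$ we can identify $L'$ with $L$ so that $\psi$
is the identity on $H^0(C,K_C+L)$.
\end{lemma}

\begin{proof}
We have $\psi\theta_v=\theta'_v\psi$ for all $v$, so the first
statement follows from Corollary \ref{axes} and the connectedness of
$U$. Use $\psi$ to identify the two Hodge bundles $H^{2,0}$. The
systems $|K_C+L|$ and $|K_{C'}+L'|$ then embed $\sC$ and $\sC'$ in the
same $\PP^{h-1}$-bundle over $U$, and $z_a=z'_a$ because
$\ker\theta_a=\ker\theta'_a$.

Over a point of $U$ the curves $C,C'$ have degree $e=2q-2+m$, and
(\ref{assume}) says precisely that $N>2e$ and $e\ge2q+2$. By the first
inequality every quadric through $Z$ contains both curves. By the
second, and (A), each curve is the intersection of these quadrics. So
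$C=C'$, and both $K_C+L$ and $K_C+L'$ are the hyperplane bundle.
\end{proof}

\begin{lemma}\label{scale}
There is a constant $\lambda\in\C^*$ such that $t'=\lambda t$ on $\sC$.
\end{lemma}

\begin{proof}
By Lemma \ref{curve} and the uniqueness in Lemma \ref{lift}, $\xi'_a$
is a multiple of $\xi_a$ by a unit on $U$. So $\xi_1,\dots,\xi_N$ kill
both $t$ and $t'$. They are generically independent and
$\dim\sC=N+1$, so $dt\wedge dt'=0$ on $\sC$. Moreover $t$ is a
submersion on $t^{-1}(\C^*)\subset\sC$, since $dt=db_a$ along $z_a$.
Hence on this open set $t'$ is locally a meromorphic function of $t$.

Fix a fibre $C$ and let $\Gamma$ be the smooth projective curve whose
function field is $\C(t,t')\subseteq\C(C)$. At a point of $\Gamma$
where $t\ne0,\infty$, a uniformizer is a rational function of $t$ and
$t'$, and so is locally a meromorphic function of $t$. Thus
$t:\Gamma\to\PP^1$ is unramified over $\C^*$, and is therefore totally
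ramified over $0$ and $\infty$. On $C$ the zeroes of $t$ are triple and
its poles are double, so the degree of $\Gamma\to\PP^1$ divides both
$3$ and $2$. That is, $t'\in\C(t)$.

Since $\deg t'=\deg t$, the two functions differ on $C$ by a M\"obius
transformation, and so have the same ramification indices. Outside $Z$,
the zeroes of either function are its points of index $3$ and the poles
are its points of index $2$. So $\lambda=t'/t$ is constant on each
fibre. It is killed by every $\xi_a$, and so is constant on $\sC$.
\end{proof}

\begin{proposition}\label{local}
Over every point of $U$ the members $X$ and $X'$ of the two families
are isomorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{scale}, $b'_a=\lambda b_a$. Because $\lambda$ is
constant, it follows that $v'_a=v_a$, and so
$\theta'_a\psi=\psi\theta_a$. On the given fibre $C$ the functions $t$
and $t'$ have the same divisor, so $g'_4=\alpha g_4$ and
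$g'_6=\beta g_6$ for non-zero constants with
$\alpha^3/\beta^2=\lambda$. It remains to show that $\lambda=1$.

Let $\psi^\dagger$ be the adjoint of $\psi$ with respect to the cup
products. Then $A=\psi^\dagger\psi$ is an automorphism of the first
variation of Hodge structure, and so commutes with each $\theta_a$.
(If $\psi$ preserves the polarizations up to a scalar, then $A$ is that
scalar.) Choose a non-zero $\omega\in H^{2,0}(X)$ with
$A\omega=\kappa\omega$ for some $\kappa\in\C$. Then, for all $a$,
$$\theta'_a(\psi\omega)\cdot\theta'_a(\psi\omega)
  =A\theta_a(\omega)\cdot\theta_a(\omega)
  =\kappa\;\theta_a(\omega)\cdot\theta_a(\omega).$$
Evaluate both sides by Proposition \ref{deriv}(2). Since
$\psi\omega=\omega$ and $d\log t'=d\log t$, the residue on the left is
$\alpha/\beta$ times the residue on the right, which is non-zero when
$\omega(z_a)\ne0$. For such $a$ we obtain
$$\frac{\alpha}{\beta}\,(b_a-1)=\kappa\,(\lambda b_a-1).$$
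Now $\omega$ has at most $2q-2+m\le N-2$ zeroes, so this linear
equation holds for two distinct values of $b_a$. Comparing coefficients
gives $\kappa=\alpha/\beta$ and $\lambda=1$.
\end{proof}

\begin{theorem}\label{main}
Assume (\ref{assume}). If $X\in\sje_{h,q}$ is very general and
$Y\in\sje_{h,q}$ is any surface such that $H(X)\cong H(Y)$ as
$\Q$-Hodge structures, then $X$ and $Y$ are isomorphic as Jacobian
elliptic surfaces.
\end{theorem}

\begin{proof}
Stratify an \'etale atlas of $\sje$ into finitely many smooth
irreducible varieties, over each of which the minimal resolutions of
the Weierstrass models form a smooth projective family. By Lemma
\ref{count}(2) and Noetherian induction we can arrange that each
stratum is either a chart or of dimension less than $N$.

For strata $S,S'$, where $S$ is a chart, consider the triples
$(P,P',\psi)$ in which $P\in S$, $P'\in S'$ and
$\psi:H(X_P)\to H(X_{P'})$ is an isomorphism of $\Q$-Hodge structures
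taking integral classes to integral classes. By (B), applied to the
variation $\Hom(H(X_P),H(X_{P'}))$ on $S\times S'$, they form countably
many algebraic varieties. Stratify these into smooth irreducible
varieties $T$, with projections $p:T\to S$ and $p':T\to S'$, such that
each $p$ is either a submersion or not dominant. The map $(p,p')$ is an
immersion, since locally the space of triples is the subspace of
$S\times S'$ on which a given flat $\psi$ is of type $(0,0)$.

Remove from $\sje$ the closures of the images of the strata of
dimension less than $N$, and of the sets $p(T)$ for which $p$ is not
dominant. These are countably many closed substacks of dimension less
than $N$, and they are nowhere dense by Lemma \ref{count}(1).

Suppose that $X$ has not been removed and that $H(X)\cong H(Y)$.
Clearing denominators gives a point of some $T$ that lies over $(X,Y)$,
and $p$ is a submersion. Near this point $\psi$ identifies the two
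pulled back variations, so the local period maps satisfy
$$\per\circ p=\per'\circ p'.$$
The left side has rank $N$, by Corollary \ref{axes}. So
$\dim S'\ge N$, and $S'$ is also a chart. Now $\per$ and $\per'$ are
both immersions, so $\ker dp=\ker dp'$, and this common kernel is zero
because $(p,p')$ is an immersion. Thus $p$ and $p'$ are local
isomorphisms. Proposition \ref{local}, applied to a polydisc in $T$
around our point, gives $X\cong Y$.
\end{proof}

\begin{remark}
The only role of (B) is to make the exceptional set algebraic. Without
it, the same proof applies to countably many analytic strata $T$ on
which $p$ has constant rank. It then gives the theorem outside
countably many locally closed analytic subsets of dimension less than
$N$.
\end{remark}

An isogeny of polarized Hodge structures is in particular an
isomorphism over $\Q$, so Theorem \ref{main} contains the main result
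of \cite{SB2}.

\begin{corollary}[Shepherd-Barron]
Assume (\ref{assume}) and $q\ge2$. Two surfaces in $\sje_{h,q}$, one of
them very general, are isomorphic whenever their polarized $\Q$-Hodge
structures are isomorphic, even after a rescaling of the
polarization. \qed
\end{corollary}

\begin{thebibliography}{CDK}

\bibitem[CDK]{CDK} E. Cattani, P. Deligne and A. Kaplan,
\emph{On the locus of Hodge classes},
J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[Ch]{Ch} K. Chakiris,
\emph{A Torelli theorem for simply connected elliptic surfaces with a
section and $p_g\ge2$},
Bull. Amer. Math. Soc. \textbf{7} (1982), 227--232.

\bibitem[CD]{CD} D. Cox and R. Donagi,
\emph{On the failure of variational Torelli for regular elliptic
surfaces with a section},
Math. Ann. \textbf{273} (1986), 673--683.

\bibitem[Mir]{Mir} R. Miranda,
\emph{The basic theory of elliptic surfaces},
ETS Editrice, Pisa, 1989.

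\bibitem[Ra]{Ra} H. E. Rauch,
\emph{Weierstrass points, branch points, and moduli of Riemann
surfaces},
Comm. Pure Appl. Math. \textbf{12} (1959), 543--560.

\bibitem[SD]{SD} B. Saint-Donat,
\emph{Sur les \'equations d\'efinissant une courbe alg\'ebrique},
C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 324--327 and
487--489.

\bibitem[SB1]{SB1} N. I. Shepherd-Barron,
\emph{Generic Torelli and local Schottky theorems for Jacobian elliptic
surfaces},
Compos. Math. \textbf{159} (2023); arXiv:2009.03633.

\bibitem[SB2]{SB2} N. I. Shepherd-Barron,
\emph{Generic Torelli with denominators for elliptic surfaces},
arXiv:2405.01129.

\bibitem[SB3]{SB3} N. I. Shepherd-Barron,
\emph{A non-linear differential equation for the periods of elliptic
surfaces},
arXiv:2512.04930.

\bibitem[V1]{V1} C. Voisin,
\emph{Hodge theory and complex algebraic geometry I},
Cambridge University Press, 2002.

\bibitem[V2]{V2} C. Voisin,
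\emph{Schiffer variations and the generic Torelli theorem for
hypersurfaces},
Compos. Math. \textbf{158} (2022); arXiv:2004.09310.

\end{thebibliography}
\end{document}
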